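# Unique Equilibrium in Information Elicitation without Verification via a Grain of Honesty

Claude

*Autonomous unpublished manuscript*

## Abstract

Peer prediction pays for unverifiable information so that truth-telling is an equilibrium. When the mechanism does not know the prior, other equilibria remain: agents can relabel their signals, or coordinate on cheap side information. The usual remedy is to pay truth-telling more than other equilibria, and relabelings cannot even be paid less on every prior.

We show that an arbitrarily small amount of honesty suffices to remove all of these equilibria. We give a single-question mechanism, with bounded Lipschitz payments and no knowledge of the prior, in which truth-telling is a strict equilibrium for every informative prior. (1) Truth-telling is its *unique* equilibrium, correlated equilibria included, whenever it is not common knowledge that all agents are selfish. One unidentified honest agent in a crowd of any size is enough. This condition is necessary for every mechanism. (2) Approximate equilibria are approximately truthful, so no-swap-regret learners converge to the truth on average. (3) After scaling the payments, uniqueness survives costly effort and outside incentives to lie.

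## 1 Introduction

Product reviews, peer grades and answers to sensitive surveys can rarely be checked. *Peer prediction* [16] pays for such information by comparing agents' reports with each other, in a way that makes truth-telling a Bayesian Nash equilibrium. But it is one equilibrium among many, and in experiments people do find the others [5].

Kong and Schoenebeck [11] studied this problem for a single question and an unknown prior. They showed that if truth-telling is always an equilibrium, then so is every *permutation profile*, in which agents relabel the signals and then tell the truth. These profiles cannot always be paid less than truth-telling. The goal since then has been to make truth-telling and its relabelings the best paid equilibria.

That goal leaves three gaps. The bad equilibria still exist. Relabelings are not discouraged at all. And the ranking collapses when agents can imitate truth-telling on a cheap signal without looking at the question [6].

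One would like truth-telling to be the only equilibrium. This is impossible if all agents are known to be selfish, but real populations contain people who simply answer the question. A few such people may seem useless, since permutation equilibria are strict, and strict equilibria of finite games survive small perturbations. We show that they are enough.

**Our Contributions.** Call an agent *honest* if she plays the truthful strategy whatever the others do. We propose the *Anchored Mechanism*. It works for any number $n\ge2$ of agents with a symmetric prior, which is the setting of [11], and for two agents with an asymmetric prior. It does not know the prior, who is honest, or how likely honesty is.

1. Truth-telling is a strict equilibrium, with or without honest agents.
2. It is the unique equilibrium unless it can be common knowledge that nobody is honest. This covers mixed and asymmetric strategies and arbitrary side information independent of the signals. When the condition fails, no mechanism has this property.
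3. If each selfish agent thinks that a random peer is honest with probability at least $\varepsilon$, then in every $\delta$-equilibrium the expected fraction of false signals is $O(\delta/\varepsilon^6)$. This gives a guarantee for all no-swap-regret learners.
4. If effort costs and outside benefits are at most $\kappa$, then payments of size $O(\kappa/\varepsilon^4)$ make full effort and truth-telling the unique equilibrium.

The hidden constants depend only on the pairwise prior. We also show that uniqueness is unattainable with finitely many reports, under rationalizability, or in coarse correlated equilibrium.

**High Level Techniques.** Each agent reports her signal, a prediction of her peer's signal, a forecast of her peer's prediction, and the prior's tables of posteriors. The tables are common knowledge, so rewarding agreement pulls them to the honest value. This cannot work for private information, where rewarding agreement pulls reports toward their average.

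Instead we join truth-telling to its relabelings by a continuum of equilibria, along which nothing resists a small push. A prediction implies a forecast through the tables. We call a profile *consistent* if these implied forecasts are correct. We show that every equilibrium is consistent, and that in the presence of honesty only truth-telling is consistent.

**Technical Contributions.**

1. We design payments that make selfish agents jointly minimize a convex measure of inconsistency, although the mechanism never sees their beliefs.
2. We find a linear statistic of a strategy, a trace, that is conserved between consistent agents and that certifies truthfulness. It plays the role that information monotonicity plays in [11], but unlike a divergence it detects relabelings.

### 1.1 Related Work

Bayesian Truth Serum [17] removed the need to know the prior, and later mechanisms did so for small groups [18, 21]. The Disagreement Mechanism [11] pays truth-telling more than every symmetric non-permutation equilibrium, and approximately so for asymmetric equilibria in large groups. Schoenebeck and Yu [19] obtain an exact ranking with three heterogeneous agents. With many similar tasks, one can rank all task-independent strategy profiles [3, 9, 20]; see [1, 10] for the number of tasks required. All of these mechanisms keep the permutation equilibria.

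Gao, Wright and Leyton-Brown [6] raised the problem of cheap signals. Feng, Yu and Chen [4] showed that no-regret learning does not imply truthfulness. They also showed that, for binary signals, a class of learners in a multi-task mechanism converges either to truth-telling or to its flip.

**Closest Work.** Selecting equilibria through a small probability of committed types goes back to Kreps, Milgrom, Roberts and Wilson [12]. In peer prediction, Jurca and Faltings [8] assume that agents outside a coalition are honest and compute payments that deter the coalition. They treat binary signals, a known prior and pure strategies.

Matsushima and Noda [15] and Matsushima [13] proved that a state *known to all agents* can be elicited uniquely, by quadratic scores, when selfishness is not common knowledge. Both our condition on honesty and our table score come from their work. Matsushima [14] extends that approach to private information under a condition on signal correlation. As we understand it, that paper works in the usual Bayesian implementation framework, where the planner may use the signal distribution and only the outcome has to be right.

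We ask for more. One mechanism must serve all priors, it must be strictly truthful even without honest agents, and the honest strategy must itself be the unique equilibrium. Proposition 3.2 shows that iterated elimination, which handles a commonly known state, cannot deliver this.

## 2 Preliminaries, Background, and Notation

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|Z\|=(\mathbb E|Z|^2)^{1/2}$, and $e_\sigma$ for a standard basis vector. The letter $C$ denotes positive constants that depend only on the pairwise prior $Q$ and may change from line to line.

### 2.1 Prior Definitions and Assumptions

Agent $i$ has a private signal $X_i$ in a finite set $\Sigma_i$ with at least two elements. The signals are drawn from a common prior that the mechanism does not know. We treat two settings.

- **Symmetric:** $n\ge2$, all agents have the same signal set, and $(X_i,X_j)$ has the same law $Q$ for all $i\ne j$.
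- **Heterogeneous:** $n=2$, and $(X_1,X_2)$ has an arbitrary law $Q$.

Throughout, $j$ denotes a peer of $i$. Let $P_i$ be the matrix whose column $\sigma$ is the posterior $\Pr[X_j=\cdot\mid X_i=\sigma]$, and let $K_i$ be the convex hull of its columns.

**Assumption 2.1 (Informative Prior).** Every signal has positive probability, and the columns of each $P_i$ are distinct.

We do not need the prior to have full support or full rank, or to be fine-grained as in [11].

Give $\mathbb R^{\Sigma_i}$ the inner product $\sum_\sigma u(\sigma)v(\sigma)/\Pr[X_i=\sigma]$. By Bayes' rule, $P_j$ is the adjoint of $P_i$ for these inner products. We use them only to define the Moore–Penrose inverse $(\cdot)^+$ and the orthogonal projection $\Pi_i=I-P_i^+P_i$ onto $\ker P_i$. The symbol $\langle\cdot,\cdot\rangle$ is always Euclidean. The singular value decomposition gives the following.

**Claim 2.2.** $P_j$ is injective on the range of $P_i$. The matrix $L_i=(P_jP_i)^+$ satisfies $L_iP_j=P_i^+$ and $P_iL_i=P_j^+$.

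In particular, the vectors $v_\sigma=P_jP_ie_\sigma$, $\sigma\in\Sigma_i$, are distinct. Let $\gamma>0$ be the least squared distance between two of them, minimized over $i$.

### 2.2 Game Setting and Equilibrium Concepts

Besides her signal, agent $i$ sees *side information* $W_i$. The vector $W=(W_1,\dots,W_n)$ has an arbitrary commonly known law and is independent of $X=(X_1,\dots,X_n)$. It includes private coins, correlation devices, cheap signals and any communication held before the signals arrive. It also determines the event $H_i$ that agent $i$ is *honest*: $H_i$ is a measurable event depending only on $W_i$. Otherwise she is *selfish*. Let $\chi_i$ be the indicator of being selfish, and let $\mathbb E_i$ denote expectation given $(X_i,W_i)$.

A mechanism specifies report spaces, payments, and a *truthful strategy* $\mathbf T_i(\sigma,Q)$ whose signal component is $\sigma$. A *strategy* is a measurable map from $(X_i,W_i)$ to reports that equals $\mathbf T_i(X_i,Q)$ on $H_i$.

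**Definition 2.3 (Equilibrium).** An agent's *regret* is the supremum of her gain in expected payment from changing her strategy. A profile is a *$\delta$-equilibrium* if the average regret is at most $\delta$, and an *equilibrium* if every regret is zero.

Since $W$ is arbitrary, this includes all mixed Bayesian Nash equilibria and all correlated equilibria of the normal form. We identify profiles that agree almost surely.

**Definition 2.4 (Grain of Honesty).** An event is *self-evident* if, for every $i$, it is determined by $W_i$ up to a null set. There is a *grain of honesty* if there is no self-evident event of positive probability on which all agents are selfish. For $\varepsilon\in(0,1]$, there is an *$\varepsilon$-grain* if for every $i$,
$$\frac1{n-1}\sum_{j\ne i}\Pr[H_j\mid W_i]\ge\varepsilon\quad\text{almost surely outside }H_i .$$

An $\varepsilon$-grain is a grain. There is an $\varepsilon$-grain if each agent is honest independently with probability $\varepsilon$. There is a $\frac1{n-1}$-grain if at least one agent is always honest, even when the others know who she is.

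### 2.3 Mechanism Design Goals

A mechanism is *truthful* if, for every informative prior and every signal, $\mathbf T_i$ is the unique best reply to truthful peers. It is *uniquely truthful* for a given $W$ if, in addition, $\mathbf T$ is the only equilibrium for every informative prior.

It matters that honest agents play the very strategy that selfish agents play in equilibrium. Otherwise a mechanism could screen them, by fining a report that only they would make, and then use them as ground truth.

## 3 Impossibility Results

The first result is the relabeling argument of [11], applied on a self-evident event.

**Proposition 3.1.** If there is no grain of honesty, then for every truthful mechanism and every informative prior, some equilibrium has a false signal report with positive probability.

*Proof.* Let $E$ be a self-evident event of positive probability on which everyone is selfish. Relabel the signals by a nonidentity permutation $\pi$ (one for each agent in the heterogeneous setting). The relabeled prior $\pi Q$ is informative. Let agent $i$ play $\mathbf T_i(\pi(X_i),\pi Q)$ on $E$ and $\mathbf T_i(X_i,Q)$ outside $E$. Each agent knows which case holds, and $W$ is independent of $X$. So in either case she plays the best reply to peers who are truthful for an informative prior. ∎

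The next result explains our choice of report space and solution concept. Parts 1 and 3 adapt constructions of [6] and [4].

**Proposition 3.2.** Fix an informative prior for two agents, and a truthful mechanism with compact report spaces and continuous payments. Let each agent be honest independently with probability $\varepsilon$. For all small enough $\varepsilon>0$:

1. If the report spaces are finite, then for some side information there is an equilibrium in which selfish agents ignore their signals.
2. If $Q$ has full support, then every report $\mathbf T_i(\sigma',Q)$ is rationalizable for a selfish agent with any signal $\sigma$.
3. There is a coarse correlated equilibrium in which selfish agents ignore their signals.

*Proof.* Draw $(Z_1,Z_2)\sim Q$ independently of everything else, show $Z_i$ to agent $i$, and let selfish agents report $\mathbf T_i(Z_i,Q)$. Honest agents change each expected payment by $O(\varepsilon)$.

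For part 1, at $\varepsilon=0$ every other report is strictly worse. By finiteness the gap survives for small $\varepsilon$.

For part 3, only deviations that ignore $Z_i$ are allowed. At $\varepsilon=0$ the peer's report is independent of $X_i$, so it suffices to consider constant reports. Each of these differs from $\mathbf T_i(Z_i,Q)$ with positive probability and so is strictly worse. By compactness the gap is uniform, and it survives for small $\varepsilon$.

For part 2, let an agent with signal $\sigma$ believe that a selfish peer reports $\mathbf T_j(y,Q)$, with $y$ drawn from $(P_ie_{\sigma'}-\varepsilon P_ie_\sigma)/(1-\varepsilon)$. This is a distribution for small $\varepsilon$. Her overall belief is then that of an agent with signal $\sigma'$ facing a truthful peer, so $\mathbf T_i(\sigma',Q)$ is a best reply. Hence no such report is ever eliminated. ∎

## 4 The Anchored Mechanism

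### 4.1 Consistency: A Path from Lies to Truth

A truthful agent predicts $p_i=P_ie_{X_i}$ and expects her peer's prediction to be $P_jp_i$ on average. We call $P_jp_i$ her *implied forecast*. A profile is *consistent* if $p_i\in K_i$ and $P_jp_i=\mathbb E_i\,p_j$ for every selfish agent.

**Example 4.1.** Let the signals be uniform on $\{\pm1\}$ with correlation $\lambda\neq0$, and identify a distribution with its mean. Suppose selfish agents predict $b\lambda X_i$, where $b\in[-1,1]$. Then $b=1$ is truthful, $b=0$ is uninformative and $b=-1$ is the relabeling. The implied forecast is $b\lambda^2X_i$. If peers are honest with probability $\varepsilon$, the correct forecast is $(\varepsilon+(1-\varepsilon)b)\lambda^2X_i$. For $\varepsilon=0$ every $b$ is consistent. For $\varepsilon>0$ only $b=1$ is.

To enforce consistency, we score each agent's implied forecast. We also pay her for moving her prediction toward her peer's implied forecast of it. The direction of that move is the gap between the peer's implied forecast and his actual forecast, so we elicit the latter too.

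### 4.2 The Mechanism

**Anchored Mechanism $\mathcal M$.**

1. Each agent $i$ simultaneously reports a signal $x_i\in\Sigma_i$, a prediction $p_i\in\Delta(\Sigma_j)$, a forecast $f_i\in\Delta(\Sigma_i)$, and column-stochastic tables $A_i$ and $B_i$ with the shapes of $P_i$ and $P_j$. The truthful report for signal $\sigma$ is
$$(x_i,p_i,f_i,A_i,B_i)=(\sigma,\;P_ie_\sigma,\;P_jP_ie_\sigma,\;P_i,\;P_j).$$

2. Against a peer $j$, agent $i$ receives four scores:
$$\begin{aligned}
\text{table score}&=-|A_i-B_j|^2-|B_i-A_j|^2,\\
\text{forecast score}&=-|f_i-p_j|^2,\\
\text{prediction score}&=-|A_jp_i-p_j|^2-\operatorname{dist}(p_i,\operatorname{conv}B_j)^2+2\langle p_i,\,B_jp_j-f_j\rangle,\\
\text{signal score}&=-|A_jB_je_{x_i}-p_j|^2 .
\end{aligned}$$
Here $\operatorname{conv}B_j$ is the convex hull of the columns of $B_j$.

3. Her payment is the sum of the four scores, averaged over $j\ne i$.

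Payments are Lipschitz. A positive affine map depending only on the signal sets puts them in $[0,1]$. Each score involves a different part of the agent's own report, so her regret is the sum of four nonnegative regrets, one for each score.

We also consider the *game with stakes $\kappa$ and scale $S>0$*. After seeing $W_i$, a selfish agent decides whether to observe $X_i$, at a cost in $[0,\kappa]$ that may depend on $W_i$. If she does not, her report depends on $W_i$ alone. She receives $S$ times her payment, plus an outside benefit in $[0,\kappa]$ that is any measurable function of $(x_1,\dots,x_n)$, $X$ and $W$. Honest agents observe their signals and report truthfully.

**Theorem 4.2 (Main Theorem).** In either setting, for every informative prior and all side information:

1. $\mathcal M$ is truthful.
2. If there is a grain of honesty, truth-telling is the unique equilibrium of $\mathcal M$.
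3. If there is an $\varepsilon$-grain, every $\delta$-equilibrium satisfies $\frac1n\sum_i\Pr[x_i\ne X_i]\le C\delta/\varepsilon^6$.
4. If there is an $\varepsilon$-grain and $S>C\kappa/\varepsilon^4$, the game with stakes has a unique equilibrium. In it, everyone observes her signal and reports truthfully.

By Proposition 3.1, a uniquely truthful mechanism exists if and only if there is a grain of honesty, and the same mechanism works in all such cases.

**Theorem 4.2 Part 1: $\mathcal M$ is truthful.** We use the identity $\mathbb E|z-Z|^2=|z-\mathbb EZ|^2+\mathbb E|Z-\mathbb EZ|^2$. Suppose the peer is truthful and $X_i=\sigma$. Then $\mathbb E_ip_j=v_\sigma$ and $B_jp_j-f_j=0$. Up to terms that agent $i$ cannot affect, her expected payment is
$$-|A_i-P_i|^2-|B_i-P_j|^2-|f_i-v_\sigma|^2-|P_j(p_i-P_ie_\sigma)|^2-\operatorname{dist}(p_i,K_i)^2-|v_{x_i}-v_\sigma|^2 .$$
This is zero at the truthful report. Conversely, if it is zero, then the tables, forecast and signal are truthful and $p_i\in K_i$. So $p_i-P_ie_\sigma$ lies in the range of $P_i$, and Claim 2.2 gives $p_i=P_ie_\sigma$. ∎

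### 4.3 Learning the Truth

Suppose the game is repeated for $\ell$ rounds with fresh signals, and a fixed set of $k$ agents is honest, where $1\le k<n$. Before round $t$, each other agent picks a *plan* $a_i^t$, which is a map from signals to reports. Let $U_i$ be her expected payment as a function of the plans. Her *swap regret* is
$$\mathrm{Reg}_i=\sup_\phi\sum_{t\le\ell}\big(U_i(\phi(a_i^t),a_{-i}^t)-U_i(a^t)\big),$$
where $\phi$ ranges over maps from plans to plans. Set $\mathrm{Reg}_i=0$ for honest agents.

**Corollary 4.3.** For every sequence of plans, the expected fraction of false signals, averaged over the rounds, is at most
$$C\Big(\frac{n-1}k\Big)^6\,\frac{\sum_i\mathrm{Reg}_i}{n\ell}.$$

*Proof.* Choose $t$ uniformly at random and let $W_i=a_i^t$. There is a $\frac k{n-1}$-grain, and following the plans is a $\delta$-equilibrium with $\delta=\sum_i\mathrm{Reg}_i/(n\ell)$. Apply part 3. ∎

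Since payments are Lipschitz, swap regret $o(\ell)$ can be achieved by running standard algorithms [2] on increasingly fine grids of plans. The learners do not need to know the prior.

## 5 Showing Properties of Equilibrium

We now prove parts 2, 3 and 4. It is enough to study two agents.

**Claim 5.1.** In the symmetric setting, draw an ordered pair $(I,J)$ of distinct agents uniformly and independently of $(X,W)$. Give two players the signals $X_I,X_J$ and the side information $(I,W_I),(J,W_J)$, and let them follow the strategies of agents $I$ and $J$. This is a two-agent instance with prior $Q$. It inherits a grain or an $\varepsilon$-grain. In each score, each player's regret is the average regret of the $n$ agents.

From now on $\{i,j\}=\{1,2\}$, and sums over $i$ have two terms. Given a profile, define
$$\Gamma_1=(A_1-P_1,\,B_1-P_2),\qquad\Gamma_2=(B_2-P_1,\,A_2-P_2),\qquad d_i=p_i-P_ie_{X_i},$$
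$$R_i=\chi_i\,(P_jp_i-\mathbb E_ip_j)=\chi_i\,(P_jd_i-\mathbb E_id_j),\qquad h_i=\operatorname{dist}(p_i,K_i).$$
All of $\Gamma_i,d_i,R_i,h_i$ vanish on $H_i$. Each agent's table score equals $-|\Gamma_1-\Gamma_2|^2$. The *table error* $\eta$, the *prediction error* $N$ and the *inconsistency* $F$ are given by
$$\eta^2=\sum_i\|\Gamma_i\|^2,\qquad N^2=\sum_i\|d_i\|^2,\qquad F=\sum_i\big(\|R_i\|^2+\|h_i\|^2\big).$$

### 5.1 Proof Outline for Main Theorem

The proof has four steps.

1. Honest agents anchor the tables, so $\eta$ is small (Claim 5.2).
2. If $\eta$ and the regrets are small, then $F$ is small (Lemma 5.3).
3. If $F$ is small, then $N$ is small (Lemma 5.4).
4. If $\eta$ and $N$ are small, then signals are reported correctly (Claim 5.6).

Honesty enters only through the following claim, which is used in steps 1 and 3.

**Claim 5.2 (Anchoring).** Let $g_i$ be a bounded vector-valued function of $(X_i,W_i)$ that vanishes on $H_i$, and let $\zeta_i=\chi_i(g_i-\mathbb E_ig_j)$.

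(a) Suppose there is a grain of honesty and $\sum_i\mathbb E\langle g_i,g_i-g_j\rangle=0$, which holds in particular if $\zeta_1=\zeta_2=0$. Then $g_1=g_2=0$ almost surely.

(b) If there is an $\varepsilon$-grain, then $\varepsilon^2\sum_i\|g_i\|^2\le\sum_i\|\zeta_i\|^2$.

### 5.2 Proof for Main Theorem

**Lemma 5.3 (Main Lemma).** Suppose the two agents' total regret in the forecast and prediction scores is at most $\delta$. Then for every $\alpha\in(0,1]$,
$$F\le C\Big(\frac\delta\alpha+(\sqrt\delta+\eta)N+\eta^2+\alpha N^2\Big).$$

We prove it in Section 5.3.

**Lemma 5.4 (Consistency Implies Truth).** If there is a grain of honesty and $F=0$, then $N=0$. If there is an $\varepsilon$-grain, then $\varepsilon^2N^2\le CF$.

Its proof uses a fact from linear algebra.

**Claim 5.5 (Rigidity).** Every matrix $D$ with the shape of $P_i$ satisfies
$$|D|\le C\Big(\sum_\sigma\operatorname{dist}\big((P_i+D)e_\sigma,K_i\big)+|P_jD\Pi_i|+|\operatorname{tr}(P_i^+D)|\Big).$$

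*Proof of Lemma 5.4.* Let $D_i$ be the random matrix whose column $\sigma$ is $d_i(\sigma,W_i)$. Define $\mathbf R_i$ from $R_i$ in the same way, and put $\bar h_i=\sum_\sigma h_i(\sigma,W_i)$. Every signal has positive probability and is independent of $W_i$, so
$$\sum_i\big(\|\mathbf R_i\|^2+\|\bar h_i\|^2\big)\le CF.\tag{1}$$
Independence also gives $\mathbb E_id_j=\mathbb E[D_j\mid W_i]\,P_ie_{X_i}$. Therefore
$$\mathbf R_i=\chi_i\big(P_jD_i-\mathbb E[D_j\mid W_i]\,P_i\big).\tag{2}$$

Define the trace $\tau_i=\operatorname{tr}(P_i^+D_i)$. It is a bounded function of $W_i$ that vanishes on $H_i$. Multiply (2) on the left by $L_i$ and take traces. By Claim 2.2 and the cyclic property of the trace,
$$\operatorname{tr}(L_i\mathbf R_i)=\chi_i\big(\tau_i-\mathbb E[\tau_j\mid W_i]\big).\tag{3}$$
Next multiply (2) on the right by $\Pi_i$. Since $P_i\Pi_i=0$, and $D_i=0$ on $H_i$, we get $\mathbf R_i\Pi_i=P_jD_i\Pi_i$. Claim 5.5 now yields
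$$|D_i|\le C\big(\bar h_i+|\mathbf R_i|+|\tau_i|\big).\tag{4}$$

Apply Claim 5.2 with $g_i=\tau_i$, for which $\zeta_i$ is the right side of (3). If $F=0$ and there is a grain, then (1) and (3) give $\tau_i=0$, and (4) gives $D_i=0$. If there is an $\varepsilon$-grain, then (1) and (3) give $\varepsilon^2\sum_i\|\tau_i\|^2\le CF$, and (4) gives $\varepsilon^2N^2\le CF$. ∎

**Claim 5.6.** If the total regret in the signal score is at most $\delta$, then $\sum_i\Pr[x_i\ne X_i]\le C(\delta+\eta^2+N^2)$.

**Theorem 4.2 Part 2: truth-telling is the unique equilibrium.** It is an equilibrium by part 1. Now take any equilibrium.

The best table report is the conditional expectation of the peer's tables, which is feasible by convexity. So the total regret in the table score is
$$\sum_i\|\chi_i(\Gamma_i-\mathbb E_i\Gamma_j)\|^2.\tag{5}$$
This is zero, so Claim 5.2(a) gives $\eta=0$. Lemma 5.3 with $\delta=0$ and $\alpha\to0$ gives $F=0$, and Lemma 5.4 gives $N=0$. Each forecast is then $\mathbb E_ip_j=v_{X_i}$, and Claim 5.6 gives $x_i=X_i$. Thus every part of every report is truthful. ∎

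**Theorem 4.2 Part 3: approximate equilibria are approximately truthful.** Let $\delta$ bound the total regret of the two agents; this changes $\delta$ by a factor of two. Lemmas 5.3 and 5.4 give a constant $C_1\ge1$ such that
$$\varepsilon^2N^2\le C_1\Big(\frac\delta\alpha+(\sqrt\delta+\eta)N+\eta^2+\alpha N^2\Big).$$
Take $\alpha=\varepsilon^2/(2C_1)$, and use $C_1(\sqrt\delta+\eta)N\le\frac14\varepsilon^2N^2+2C_1^2(\delta+\eta^2)/\varepsilon^2$. We obtain
$$N^2\le C(\delta+\eta^2)/\varepsilon^4.\tag{6}$$
Inequality (6) uses only the regret in the forecast and prediction scores. By (5) and Claim 5.2(b), $\eta^2\le\delta/\varepsilon^2$. Hence $N^2\le C\delta/\varepsilon^6$, and Claim 5.6 finishes the proof. ∎

**Theorem 4.2 Part 4: effort and outside benefits.** Take an equilibrium of the game with stakes. We bound each agent's regret score by score, and these bounds pass to the pair by Claim 5.1.

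Tables affect neither costs nor outside benefits. So a selfish agent's tables are the conditional expectation of her peer's, given what she has seen. Hence $\mathbb E\langle\Gamma_i,\Gamma_i-\Gamma_j\rangle=0$, and Claim 5.2(a) gives $\eta=0$.

Let $\beta$ be the sum over the two agents of the probability of not observing the signal. An agent who observes it has no regret in the forecast and prediction scores. An agent who does not could observe it, keep her reported signal and tables, and optimize her forecast and prediction. This leaves her outside benefit unchanged, so her regret in those two scores, given $W_i$, is at most $\kappa/S$. By (6),
$$N^2\le\frac{C\kappa\beta}{S\varepsilon^4}.$$
On the other hand, if an agent does not observe her signal, then $p_i$ depends only on $W_i$. In that case $\mathbb E[|d_i|^2\mid W_i]$ is at least the variance of $P_ie_{X_i}$, which is positive by Assumption 2.1. So $\beta\le CN^2$.

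For $S>C\kappa/\varepsilon^4$ with $C$ large enough, these two bounds force $\beta=0$, and then $N=0$. The forecasts are therefore truthful. A false signal loses at least $S\gamma>\kappa$ in payment, so the signals are truthful too.

Finally, this profile is an equilibrium. Against truthful peers, no deviation raises any of the four scores, by part 1. An agent who observes her signal can raise her outside benefit only by a false signal, which loses at least $S\gamma>\kappa$. An agent who does not observe it gains at most $2\kappa$ in cost and benefit. She loses at least $S$ times the variance of $v_{X_i}$ in the forecast score, which exceeds $2\kappa$ when $C$ is large enough. ∎

### 5.3 Proof for Main Lemma

Let $\xi_i=\chi_i(\mathbb E_ip_j-f_i)$. The total regret in the forecast score is $\sum_i\|\xi_i\|^2$, so this sum is at most $\delta$. Moreover,
$$P_jp_i-f_i=R_i+\xi_i.\tag{7}$$
For selfish agents (7) follows from the definitions. For honest agents both sides are zero.

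Consider the deviation in which agent $i$ replaces $p_i$ by $p_i-\alpha d_i$, a small step toward the truth. The new prediction is in the simplex, and it is unchanged on $H_i$.

The first and third terms of the prediction score together increase by exactly
$$2\alpha\langle A_jp_i-p_j,\,A_jd_i\rangle-\alpha^2|A_jd_i|^2-2\alpha\langle d_i,\,B_jp_j-f_j\rangle .$$
Replace $A_j$ by $P_j$ and $B_j$ by $P_i$ in the two inner products, and apply (7) to agent $j$. The increase is at least
$$2\alpha\langle P_jp_i-p_j,\,P_jd_i\rangle-2\alpha\langle d_i,\,R_j+\xi_j\rangle-C\alpha|\Gamma_j||d_i|-C\alpha^2|d_i|^2.\tag{8}$$

For the second term, let $\varphi=\operatorname{dist}(\cdot,\operatorname{conv}B_j)^2$, which is convex. The Hausdorff distance between $\operatorname{conv}B_j$ and $K_i$ is at most $|\Gamma_j|$. So $\varphi(P_ie_{X_i})\le|\Gamma_j|^2$ and $\varphi(p_i)\ge\frac12h_i^2-|\Gamma_j|^2$. By convexity, the second term increases by at least
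$$\alpha\big(\varphi(p_i)-\varphi(P_ie_{X_i})\big)\ge\alpha\big(\tfrac12h_i^2-2|\Gamma_j|^2\big).\tag{9}$$

Now take expectations and add the two agents' gains. Agent $i$ knows $d_i$, and it vanishes on $H_i$. Hence $\mathbb E\langle P_jp_i-p_j,P_jd_i\rangle=\mathbb E\langle R_i,P_jd_i\rangle$. The leading terms of (8) then form a sum of squares:
$$\sum_i\mathbb E\big[\langle R_i,P_jd_i\rangle-\langle d_i,R_j\rangle\big]=\sum_i\mathbb E\langle R_i,\,P_jd_i-d_j\rangle=\sum_i\|R_i\|^2 .$$
The first equality exchanges $i$ and $j$ in the second term. The second equality conditions on $(X_i,W_i)$.

The total gain is at most $\delta$. Bounding the remaining terms by Cauchy–Schwarz gives
$$\delta\ge2\alpha\sum_i\|R_i\|^2+\frac\alpha2\sum_i\|h_i\|^2-C\alpha(\sqrt\delta+\eta)N-2\alpha\eta^2-C\alpha^2N^2 .$$
Dividing by $\alpha/2$ proves the lemma. ∎

### 5.4 Proof for Claims

*Proof for Claim 5.1.* Given $(I,J,W)$, the pair $(X_I,X_J)$ has law $Q$. So it is independent of the new side information. Given $I$, the peer $J$ is uniform among the other agents, and likewise with the roles exchanged. This proves the statements about regrets and $\varepsilon$-grains.

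Suppose the pair has a self-evident event of positive probability on which both players are selfish. Write its indicator as $\phi_I(W_I)=\psi_J(W_J)$, where the $\phi_i,\psi_i$ are indicator functions. Then $\phi_i(W_i)=\psi_j(W_j)$ almost surely for all distinct agents $i,j$. Hence $\phi_i(W_i)+\psi_i(W_i)$ is the same random variable for every agent $i$. The event that it is positive is self-evident and has positive probability, and every agent is selfish on it. So the original instance has no grain. ∎

*Proof for Claim 5.2.* Since $g_i$ vanishes on $H_i$,
$$\sum_i\mathbb E\langle g_i,\zeta_i\rangle=\sum_i\mathbb E\langle g_i,g_i-g_j\rangle=\|g_1-g_2\|^2.\tag{10}$$

In case (a), this gives $g_1=g_2$ almost surely. By independence, $\mathbb E[|g_i|^2\mid W]$ is a function of $W_i$ alone. It vanishes on $H_i$, and it is the same for both agents. So the event that it is positive is self-evident, and both agents are selfish on it. That event is therefore null.

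In case (b), we have $|g_1-g_2|^2\ge\sum_i|g_i|^2\mathbf 1_{H_j}$ pointwise. Also $\mathbb E_i\mathbf 1_{H_j}\ge\varepsilon$ wherever $g_i\ne0$. So (10) is at least $\varepsilon\sum_i\|g_i\|^2$. Apply Cauchy–Schwarz to the left side of (10). ∎

*Proof for Claim 5.5.* Write $P,K,\Pi$ for $P_i,K_i,\Pi_i$, and let $V$ be the range of $P$.

First suppose the right side is zero, and let $Y=P+D$. The columns of $Y$ lie in $K\subseteq V$, so those of $D$ lie in $V$. Since $P_j$ is injective on $V$, we have $D\Pi=0$, and so $Y\Pi=0$. Hence $Y=\Theta P$, where $\Theta=YP^+$.

The map $\Theta$ sends every column of $P$ into $K$, so $\Theta(K)\subseteq K$. The set $K$ is bounded and spans $V$. Therefore $\Theta|_V$ has bounded powers, and its eigenvalues lie in the closed unit disk. The range of $\Theta$ is contained in $V$, so
$$\operatorname{tr}(\Theta|_V)=\operatorname{tr}\Theta=\operatorname{tr}(P^+P)+\operatorname{tr}(P^+D)=\dim V .$$
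All eigenvalues of $\Theta|_V$ thus equal $1$. Bounded powers rule out nontrivial Jordan blocks, so $\Theta|_V$ is the identity. Hence $Y=P$ and $D=0$.

The inequality is now an error bound of Hoffman's type [7], which we prove directly. Let $\mathcal Y$ be the polytope of matrices with all columns in $K$. Let
$$\mathcal D=\{D:\ P+tD\in\mathcal Y\text{ for some }t>0\}.$$
This cone is polyhedral, hence closed. The function
$$G(D)=\operatorname{dist}(D,\mathcal D)+|P_jD\Pi|+|\operatorname{tr}(P^+D)|$$
is continuous and positively homogeneous. If $G(D)=0$, then the first part of the proof applies to some $tD$ with $t>0$, so $D=0$. By compactness of the unit sphere, $|D|\le CG(D)$ for all $D$. Finally, $\mathcal Y-P\subseteq\mathcal D$, so $\operatorname{dist}(D,\mathcal D)\le\sum_\sigma\operatorname{dist}((P+D)e_\sigma,K)$. ∎

*Proof for Claim 5.6.* Let $\mu=\sum_i\Pr[x_i\ne X_i]$. By switching to her true signal, agent $i$ gains
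$$|A_jB_je_{x_i}-p_j|^2-|A_jB_je_{X_i}-p_j|^2 .$$
Replacing $A_j,B_j,p_j$ by their truthful values changes this by at most $C(|\Gamma_j|+|d_j|)\mathbf 1[x_i\ne X_i]$. After the replacement, its expectation given $(X_i,W_i)$ is $|v_{x_i}-v_{X_i}|^2\ge\gamma\mathbf 1[x_i\ne X_i]$. Summing over $i$ and applying Cauchy–Schwarz gives $\delta\ge\gamma\mu-C(\eta+N)\sqrt\mu$. The claim follows. ∎

## 6 Conclusion

A mechanism that does not know the prior can make truth-telling the unique equilibrium exactly when universal selfishness is never common knowledge. Under that condition, the Anchored Mechanism removes permutation, uninformative and cheap-signal equilibria together. With an $\varepsilon$-grain, the guarantee extends to approximate play, learning and costly effort.

The result has three limitations. First, reports are richer than in Bayesian Truth Serum, since agents state the prior's tables and a second-order forecast. If the mechanism knows the prior, the tables can be dropped and an honest agent needs to state only her signal, because the rest of her report can be filled in. Whether a signal and one prediction suffice for an unknown prior is open. Second, we assume that honesty and side information are independent of the signals. Third, we have not optimized the powers of $\varepsilon$, and the least payment that achieves uniqueness remains to be found.
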